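\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\profit}{U^{\textnormal{P}}}
\newcommand{\OPT}{\textnormal{OPT}}

\title{Assigning a Task by Posted Contracts:\\ A Short Proof of the Optimal Multi-Agent Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal wants one task done. Each candidate agent privately knows its cost and its chance of success, and its effort is hidden. Bollini, Castiglioni and Marchesi proved that it is optimal to hire the agent with the largest positive ironed virtual utility. They also showed that this mechanism can be computed in polynomial time and implemented in dominant strategies. We give a short, self-contained proof of all these claims. It rests on one inequality: a take-it-or-leave-it contract earns at most the positive ironed virtual utility of the types that accept it, whatever the indifferent types do. Integrating this inequality bounds the profit of every incentive-compatible mechanism, and the proposed mechanism meets the bound.
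\end{abstract}

\noindent\textbf{AI Usage Statement.}
This paper, including its proofs, was produced by an AI system.

\tableofcontents

\section{Introduction}

Contract design becomes difficult when an agent can lie about its characteristics as well as shirk. Even for one agent, finding an optimal contract is then computationally hard in general~\cite{CMG22,GSW21}, and monotonicity no longer describes what can be implemented~\cite{ADT21}. Bollini, Castiglioni and Marchesi~\cite{BCM26} recently found an exception. When a single task is assigned to one of many agents, and both effort and outcome are binary, the optimal mechanism has the same form as Myerson's auction~\cite{Mye81}.

Their proof narrows down the class of mechanisms in stages. It first makes the winner's payment independent of the other reports. A long exchange argument then shows that some optimal allocation is monotone in a total order of the types. The remaining stages find the cheapest payments for a monotone allocation, rewrite the profit through virtual utilities, and iron the resulting program. This takes seven lemmas, and the dominant-strategy implementation needs a further induction. We ask:
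\begin{quote}
Can the optimal mechanism be certified directly, by a bound that every feasible mechanism obeys?
\end{quote}

The obstacle is that incentives depend only on the ratio of cost to success probability, while types with the same ratio can have different values to the principal. Such types cannot be merged. Suppose, for example, that all costs are zero, that agent~1 succeeds with probability $1$ or $1/3$ (equally likely), and that agent~2 always succeeds with probability $1/2$. A mechanism that reads only the ratios earns at most $2/3$. Asking agent~1 for its type and hiring the better agent for free earns $3/4$. Hiring the \emph{worse} agent for free is also incentive compatible, so feasible allocations need not be monotone in the order that the optimal mechanism uses.

\subsection{Our Contributions}

We reprove the main result of~\cite{BCM26}, namely their Theorem~3.9 together with its polynomial-time computation and its dominant-strategy version (their Proposition~3.10). We allow arbitrary finite type distributions, including tied ratios and ratios above one. Their results on the full-information benchmark and on multiple tasks are separate, and we do not treat them.

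\paragraph{The upper bound: one contract at a time}
Lemma~\ref{lem:posted} bounds the profit of a posted contract under \emph{every} way of resolving indifference. This is the new step. It shows that the set of accepting types least favorable to the bound is an initial segment of the order, and on initial segments the bound is the definition of ironing. Lemma~\ref{lem:bound} extends the bound to all feasible mechanisms by integration. No mechanism is ever modified, so the exchange argument disappears, and we need not assume that an optimum exists.

\paragraph{Attaining the bound: one cutoff}
Given the reports of the others, the proposed mechanism hires an agent exactly when its type is at most a cutoff. The payment formula, the incentive constraints, the profit, and the dominant-strategy implementation are each read off this cutoff, with no induction over types.

\subsection{Related Work}

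The closest work is~\cite{BCM26}, which contains the only earlier proof of the theorem that we know. The model, the critical values, the order on types, the virtual utilities and both optimal mechanisms come from that paper. A similar reduction of two-dimensional incentives to a ratio appears in~\cite{DKA21}.

Ironing is due to~\cite{Mye81}, and the reading of virtual values as slopes of a revenue curve is due to~\cite{BR89}. For finite type spaces, \cite{Elk07} discretizes Myerson's argument, while \cite{CDW16} and \cite{GH24} use duality. These auction theorems identify a type with its value, so they do not cover the ties in the example above.

The outline of our upper bound is classical. Viewing a one-agent mechanism as a lottery over posted prices goes back to~\cite{RZ83}, and \cite{AFHH13} prove Myerson's theorem by such a decomposition. Integrating over allocation levels is also the method of~\cite{NS07}, which \cite{Aug26} connects with ironing for atomless distributions. To obtain the lottery we borrow the minimum of affine functions from Afriat's theorem~\cite{Afr67}. None of these results is used as a black box.

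\section{Preliminaries}

We recall the single-task setting of~\cite{BCM26}. There are $N$ agents and one task, whose completion is worth $1$ to the principal. Agent $i$ has a private type $\theta_i\in[K]$, equal to $k$ with probability $\mu_{i,k}>0$, independently of the others. If an agent of type $k$ is hired and works, it bears a cost $c_{i,k}\in[0,1]$ and succeeds with probability $p_{i,k}\in(0,1]$. If it shirks, it bears no cost and fails. Its \emph{critical value} is $v_{i,k}\coloneqq c_{i,k}/p_{i,k}$.

On reports $\theta$, a mechanism $(x,\alpha)$ hires agent $i$ with probability $x_i(\theta)$, where $\sum_i x_i(\theta)\le1$, and promises it $\alpha_i(\theta)\ge0$ upon success. The hired agent sees this promise before deciding whether to work. Write $[r]_+\coloneqq\max\{r,0\}$. We state the constraints after dividing each agent's utility by its true success probability. The mechanism is \emph{individually rational} (IR) if $x_i(\theta)(\alpha_i(\theta)-v_{i,\theta_i})\ge0$ for all $i$ and $\theta$. It is \emph{Bayesian incentive compatible} (BIC) if, for all $i$, $k$ and $l$,
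\begin{equation}\label{eq:bic}
\E_{\theta_{-i}}\Big[x_i(k,\theta_{-i})\big(\alpha_i(k,\theta_{-i})-v_{i,k}\big)\Big]
\ge
\E_{\theta_{-i}}\Big[x_i(l,\theta_{-i})\big[\alpha_i(l,\theta_{-i})-v_{i,k}\big]_+\Big].
\end{equation}
It is \emph{dominant-strategy incentive compatible} (DSIC) if the same holds for each $\theta_{-i}$, without the expectations. It is \emph{regular} if $\alpha_i(\theta)$ depends only on $\theta_i$.

Define the interim allocations and payments by
\[
x_{i,k}\coloneqq\E_{\theta_{-i}}[x_i(k,\theta_{-i})],
\qquad
\beta_{i,k}\coloneqq\E_{\theta_{-i}}[x_i(k,\theta_{-i})\,\alpha_i(k,\theta_{-i})].
\]
The principal's profit is
\begin{equation}\label{eq:profit}
\profit(x,\alpha)\coloneqq\E_\theta\Big[\sum_i x_i(\theta)\,p_{i,\theta_i}(1-\alpha_i(\theta))\Big]
=\sum_i\sum_k\mu_{i,k}\,p_{i,k}\,(x_{i,k}-\beta_{i,k}).
\end{equation}
A mechanism is \emph{optimal} if it maximizes the profit among all BIC and IR mechanisms. Whenever one agent is fixed, we drop the index $i$.

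Since $\E\big[[Z]_+\big]\ge[\E Z]_+$ for every random variable $Z$, Equation~\eqref{eq:bic} implies
\begin{equation}\label{eq:interim}
\beta_k-v_kx_k\ge[\beta_l-v_kx_l]_+\qquad\forall k,l\in[K].
\end{equation}
Conversely, a regular mechanism that satisfies Equation~\eqref{eq:interim} for every agent is BIC and IR. Indeed, if report $l$ carries the promise $\alpha_l$, then $\beta_l=x_l\alpha_l$, so the right side of Equation~\eqref{eq:bic} is exactly $[\beta_l-v_kx_l]_+$. Moreover, $\beta_k\ge v_kx_k$ gives $\alpha_k\ge v_k$ whenever type $k$ is ever hired.

\section{An Optimal Mechanism for a Single Task}

We first define the ironed virtual utilities. We then use them to bound the profit of any mechanism, and finally show that the bound is attained.

\subsection{Ordering the types}

Fix an agent. Number its types so that $v_1\le\dots\le v_K$, and so that $p_{k-1}\ge p_k$ whenever $v_{k-1}=v_k$. Set $v_0\coloneqq0$, and for $m=0,\dots,K$ let
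\[
Q_m\coloneqq\sum_{k\le m}\mu_k,
\qquad
R_m\coloneqq(1-v_m)\sum_{k\le m}\mu_kp_k.
\]
Thus $R_m$ is the profit from hiring the first $m$ types with the promise $v_m$.

\begin{definition}\label{def:ironing}
Let $\bar R:[0,1]\to\mathbb{R}$ be the upper concave hull of the points $(Q_m,R_m)$, $m=0,\dots,K$. The \emph{ironed virtual utility} $\bar\varphi_k$ is the slope of $\bar R$ on $[Q_{k-1},Q_k]$.
\end{definition}

These are the same numbers as in~\cite{BCM26}; Appendix~\ref{app:ironing} translates the notation. By concavity, $\bar\varphi_1\ge\dots\ge\bar\varphi_K$. The hull lies on or above all the points, and it passes through a point at both of its ends and wherever its slope changes. Hence the gaps
\[
g_m\coloneqq\bar R(Q_m)-R_m=\sum_{k\le m}\mu_k\bar\varphi_k-R_m
\]
satisfy
\begin{equation}\label{eq:gap}
g_m\ge0,\qquad\text{and}\qquad g_m>0\ \text{ only if }\ 0<m<K\ \text{ and }\ \bar\varphi_m=\bar\varphi_{m+1}.
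\end{equation}

\subsection{Bounding the profit}

Call $S\subseteq[K]$ an \emph{acceptance set} for $a\in\mathbb{R}$ if $v_k\le a$ for all $k\in S$ and $v_k\ge a$ for all $k\notin S$. These are the sets of types that might accept a take-it-or-leave-it promise of $a$. Each indifferent type is free to accept or to refuse.

\begin{lemma}\label{lem:posted}
If $S$ is an acceptance set for $a$, then
\[
(1-a)\sum_{k\in S}\mu_kp_k\le\sum_{k\in S}\mu_k[\bar\varphi_k]_+.
\]
\end{lemma}
\begin{proof}
If $a\ge1$, the left side is at most zero. Let $a<1$ and put $d_k\coloneqq\mu_k(\bar\varphi_k-(1-a)p_k)$. It suffices to prove $\sum_{k\in S}d_k\ge0$. Among acceptance sets for $a$, this sum is smallest at
\[
S_0\coloneqq\{k:v_k<a\}\cup\{k:v_k=a,\ d_k<0\}.
\]
Suppose that $v_{k-1}=v_k=a$ and $d_k<0$ for some $k\ge2$. Then $R_k-R_{k-1}=(1-a)\mu_kp_k$, so $g_{k-1}=g_k-d_k>0$. By Equation~\eqref{eq:gap} and the order on tied types,
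\[
\bar\varphi_{k-1}=\bar\varphi_k<(1-a)p_k\le(1-a)p_{k-1},
\]
that is, $d_{k-1}<0$. Therefore $S_0$ is either empty or equal to $\{1,\dots,m\}$ for some $m$ with $v_m\le a$. In the latter case,
\[
\sum_{k\le m}d_k=g_m+(a-v_m)\sum_{k\le m}\mu_kp_k\ge0.\qedhere
\]
\end{proof}

The next lemma slices an arbitrary mechanism into posted contracts, one for each level $t$ of the hiring probability.

\begin{lemma}\label{lem:bound}
In every BIC and IR mechanism, each agent satisfies
\[
\sum_k\mu_kp_k(x_k-\beta_k)\le\sum_k\mu_kx_k[\bar\varphi_k]_+.
\]
\end{lemma}
\begin{proof}
Consider the concave piecewise linear function
\[
f(t)\coloneqq\min_k\{\beta_k+v_k(t-x_k)\},
\]
and let $a(t)$ be its right derivative. By Equation~\eqref{eq:interim}, each of the $K$ lines is at least $0$ at $t=0$ and at least $\beta_l$ at $t=x_l$. Hence $f(0)\ge0$ and $f(x_k)=\beta_k$ for all $k$, so $\beta_k\ge\int_0^{x_k}a(t)\,dt$.

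The $k$-th line has slope $v_k$ and touches $f$ from above at $x_k$. By concavity, $a(t)\ge v_k$ for $t<x_k$ and $a(t)\le v_k$ for $t\ge x_k$. In other words, $S_t\coloneqq\{k:x_k>t\}$ is an acceptance set for $a(t)$. Lemma~\ref{lem:posted} now gives
\[
\sum_k\mu_kp_k(x_k-\beta_k)
\le\int_0^1(1-a(t))\sum_{k\in S_t}\mu_kp_k\,dt
\le\int_0^1\sum_{k\in S_t}\mu_k[\bar\varphi_k]_+\,dt
=\sum_k\mu_kx_k[\bar\varphi_k]_+.\qedhere
\]
\end{proof}

\subsection{Computing an optimal mechanism}

Let $x^\star$ hire the agent with the largest $\bar\varphi_{i,\theta_i}$ if that value is positive, breaking ties toward the smallest index, and hire nobody otherwise. Define interim payments by
\begin{equation}\label{eq:payments}
\beta^\star_{i,K}\coloneqq x^\star_{i,K}v_{i,K},
\qquad
\beta^\star_{i,k}\coloneqq\beta^\star_{i,k+1}+(x^\star_{i,k}-x^\star_{i,k+1})\,v_{i,k}\quad(k<K),
\end{equation}
and let $\alpha^\star_i(\theta)\coloneqq\beta^\star_{i,\theta_i}/x^\star_{i,\theta_i}$, with $0/0\coloneqq0$.

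\begin{theorem}[{\cite[Theorem~3.9]{BCM26}}]\label{thm:main}
The mechanism $(x^\star,\alpha^\star)$ is regular, BIC, IR and optimal. Its profit is
\[
\OPT\coloneqq\E_\theta\Big[\max_i\,[\bar\varphi_{i,\theta_i}]_+\Big].
\]
It can be computed, and evaluated on any report profile, in time polynomial in the instance size.
\end{theorem}
\begin{proof}
By Equation~\eqref{eq:profit} and Lemma~\ref{lem:bound}, every BIC and IR mechanism has
\[
\profit(x,\alpha)\le\E_\theta\Big[\sum_ix_i(\theta)[\bar\varphi_{i,\theta_i}]_+\Big]\le\OPT.
\]

Now fix an agent $i$. For each $\theta_{-i}$, whether $x^\star$ hires this agent on report $k$ depends only on the number $\bar\varphi_k$, and raising that number can only help. So it is hired exactly when $k\le\kappa$, for a cutoff $\kappa=\kappa_i(\theta_{-i})\in\{0,\dots,K\}$, and $\bar\varphi_\kappa>\bar\varphi_{\kappa+1}$ unless $\kappa\in\{0,K\}$. Equation~\eqref{eq:gap} yields $g_\kappa=0$. Regard $\kappa$ as a random variable. Since $x^\star_k=\Pr[k\le\kappa]$, Equation~\eqref{eq:payments} unrolls to
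\begin{equation}\label{eq:cutoff}
\beta^\star_k=\sum_{l\ge k}v_l\Pr[\kappa=l]=\E\big[v_\kappa\ind\{k\le\kappa\}\big].
\end{equation}
In particular, $\beta^\star_k\ge0$, and $\beta^\star_k=0$ whenever $x^\star_k=0$. Thus $(x^\star,\alpha^\star)$ is a well-defined regular mechanism with interim payments $\beta^\star$.

\paragraph{Incentives}
The critical values are sorted, so for all $k,l\in[K]$,
\begin{equation}\label{eq:pointwise}
(v_\kappa-v_k)\ind\{k\le\kappa\}=[v_\kappa-v_k]_+\ge[v_\kappa-v_k]_+\ind\{l\le\kappa\}.
\end{equation}
Taking expectations gives $\beta^\star_k-v_kx^\star_k\ge[\beta^\star_l-v_kx^\star_l]_+$, which is Equation~\eqref{eq:interim}. Being regular, the mechanism is BIC and IR.

\paragraph{Profit}
By Equation~\eqref{eq:cutoff} and $g_\kappa=0$, the agent contributes
\[
\sum_k\mu_kp_k(x^\star_k-\beta^\star_k)=\E[R_\kappa]=\E\Big[\sum_{k\le\kappa}\mu_k\bar\varphi_k\Big]=\sum_k\mu_kx^\star_k\bar\varphi_k.
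\]
Summing over the agents gives $\profit(x^\star,\alpha^\star)=\E_\theta[\sum_ix^\star_i(\theta)\bar\varphi_{i,\theta_i}]=\OPT$.

\paragraph{Running time}
The values $\bar\varphi_{i,k}$ require one sort and one planar hull per agent. By independence,
\[
x^\star_{i,k}=\ind\{\bar\varphi_{i,k}>0\}\prod_{j<i}\Pr[\bar\varphi_{j,\theta_j}<\bar\varphi_{i,k}]\prod_{j>i}\Pr[\bar\varphi_{j,\theta_j}\le\bar\varphi_{i,k}],
\]
and Equation~\eqref{eq:payments} then gives the payments. For rational input, all these numbers have polynomial length. Evaluating the mechanism amounts to comparing $N$ of them and looking up one promise.
\end{proof}

The same cutoff gives the dominant-strategy implementation. Let $\alpha^\circ_i(\theta)\coloneqq v_{i,\kappa_i(\theta_{-i})}$. This is the largest critical value among the reports with which agent $i$ would be hired against $\theta_{-i}$, or zero if there is no such report.

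\begin{proposition}[{\cite[Proposition~3.10]{BCM26}}]
The mechanism $(x^\star,\alpha^\circ)$ is DSIC and IR, and its profit is $\OPT$.
\end{proposition}
\begin{proof}
For fixed $\theta_{-i}$, Equation~\eqref{eq:pointwise} is exactly the DSIC constraint, and the non-negativity of its left side is IR. By Equation~\eqref{eq:cutoff} the interim payments are $\beta^\star$, so by Equation~\eqref{eq:profit} the profit equals that of $(x^\star,\alpha^\star)$.
\end{proof}

\appendix

\section{Ironing}\label{app:ironing}

We check that Definition~\ref{def:ironing} agrees with~\cite[Appendix~B]{BCM26}. That paper uses the virtual utilities
\[
\varphi_k\coloneqq p_k(1-v_k)-\frac{v_k-v_{k-1}}{\mu_k}\sum_{j<k}\mu_jp_j,
\]
which satisfy $\mu_k\varphi_k=R_k-R_{k-1}$. For $k=1,\dots,K+1$, it forms the tail sums
\[
F_k\coloneqq\sum_{j\ge k}\mu_j=1-Q_{k-1},
\qquad
H_k\coloneqq\sum_{j\ge k}\mu_j\varphi_j=R_K-R_{k-1}.
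\]
It then takes the lower convex hull $G$ of the points $(F_k,H_k)$, and defines the ironed virtual utility of type $k$ as the slope of $G$ on $[F_{k+1},F_k]$. The half-turn $(q,r)\mapsto(1-q,R_K-r)$ maps our points to theirs. It exchanges upper and lower hulls and preserves slopes, so this slope is $\bar\varphi_k$.

\end{document}
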